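\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\epsilon}

\title{A Short Proof of Convergence Rates in the Weak Invariance Principle for Deterministic Systems}
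\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Antoniou and Melbourne on convergence rates in the Prokhorov metric for the weak invariance principle. The argument follows a random backward orbit from one return to the next. It uses only the spectral gap of the induced map, Burkholder's inequality and the Skorokhod embedding. It applies to nonuniformly expanding/hyperbolic maps of every order $p>2$ and improves the exponent for each $p$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For many chaotic dynamical systems, the rescaled Birkhoff sums of a H\"older observable converge in law to Brownian motion. This is the weak invariance principle (WIP). It extends Donsker's theorem~\cite{Donsker51}, and it holds in particular for nonuniformly expanding maps with square-integrable return time~\cite{KKM18,MN05}.

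Antoniou and Melbourne~\cite{AM19} were the first to estimate the speed of convergence for such maps. When the return time lies in $L^p$, $p>2$, they obtained the rate $n^{-\frac{p-2}{4p}}$ in the Prokhorov metric. Their proof draws on two martingale-coboundary decompositions on the Young tower~\cite{KKM18}, sharp $L^{2(p-1)}$ moment bounds~\cite{MN08,MT12}, and a quantitative martingale WIP of Kubilius~\cite{Kubilius94}. The last of these concerns a process with a random time parametrization, which then has to be inverted and removed by a block estimate.

Liu and Wang~\cite{LW24} replaced the theorem of Kubilius by a direct use of the Skorokhod embedding and obtained Wasserstein rates for $p\ge4$, retaining the other ingredients. Paviato~\cite{Paviato} treated flows and vector-valued observables. Fleming-V\'azquez~\cite{F25}, and Fleming-V\'azquez and Wang~\cite{FW26}, obtained Wasserstein rates without martingale approximation, by combining functional correlation bounds with Bernstein's blocks.

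In this paper, we prove the theorem of~\cite{AM19} for all $p>2$ without any of the ingredients listed above for its original proof. There are two points. First, a stationary orbit read backwards is a concatenation of excursions whose base points form a Markov chain. This chain is not stationary, but the martingale property does not depend on the initial law. So we can work with the induced map throughout, where all coboundaries are bounded. Second, we compare the Skorokhod times of the resulting martingale directly with the sums of return times. The difference is a sum of two martingales and a bounded term, so Burkholder's inequality controls it, and no time change has to be inverted.

The shorter argument also gives a better rate. For instance, consider the intermittent map~\cite{LSV99}
\begin{align} \label{eq:LSV}
T:[0,1]\to[0,1],\qquad Tx=\begin{cases} x(1+2^\gamma x^\gamma) & x<\frac12 \\ 2x-1 & x\ge\frac12\end{cases},
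\end{align}
with $\gamma\in[\frac14,\frac12)$. Up to an arbitrarily small loss, the exponent $\frac{1-2\gamma}{4}$ in~\cite{AM19} becomes $\frac{1-2\gamma}{2+2\gamma}$.

\begin{rmk}
(a) The individual tools are not new. Martingale approximation is due to Gordin~\cite{Gordin69}. Its form for the induced map, and the idea of applying it a second time to the square of the martingale increment, are taken from Korepanov {\em et al.}~\cite{KKM18}. Viewing the transfer operator as the kernel of a time-reversed Markov chain is standard (see for example~\cite{DGM10}), as is inducing (see for example~\cite{MZ15}), and paths are reversed as in~\cite{AM19,KM16}. The passage from an embedding to a rate follows Rosenkrantz~\cite{Rosenkrantz67} and Heyde~\cite{Heyde69}, who treated independent summands; the exponent in~\eqref{eq:main} is the one their method gives in that case. Our contribution is the way these tools are combined.
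\\[0.75ex]
(b) We do not claim that our exponent is the best available. The Skorokhod embedding cannot go beyond $n^{-\frac14}$~\cite{Borovkov73}, whereas much more elaborate methods give sharper almost sure approximations~\cite{CDKM20}. We also do not revisit the application to homogenization in~\cite[Section~5]{AM19}, which takes a rate in the WIP as an input.
\end{rmk}

Section~\ref{sec:main} contains the setting and the statement. The proof occupies Sections~\ref{sec:mart} and~\ref{sec:WIP}. Nonuniformly hyperbolic transformations and examples are discussed briefly in Sections~\ref{sec:NUH} and~\ref{sec:ex}.

\vspace{-2ex}
\paragraph{Notation}
The relation $A\ll B$ means that $A\le CB$ with a constant $C$ depending only on the dynamical system, the observable and $p$. For a real function $\phi$ on a metric space, $|\phi|_\eta$ is the $\eta$-H\"older seminorm, $\|\phi\|_\eta=|\phi|_\infty+|\phi|_\eta$, and $C^\eta$ is the space where this norm is finite. Note that $\|\phi\psi\|_\eta\le\|\phi\|_\eta\|\psi\|_\eta$. Distances in $C[0,1]$ are uniform distances.

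\section{Statement of the main result}
\label{sec:main}

The setting is that of~\cite{AM19}. The map $T:\Lambda\to\Lambda$ acts on a bounded metric space $(\Lambda,d)$ and is nonsingular and ergodic for a Borel probability measure $\rho$. We are given a set $Y\subset\Lambda$ with $\rho(Y)>0$, a finite or countable measurable partition $\alpha$ of $Y$, and a return time $\tau:Y\to\Z^+$, constant on each $a\in\alpha$, such that $F=T^\tau$ maps $Y$ to itself. We call $T$ {\em nonuniformly expanding of order $p$} if $\tau\in L^p$ and, for some $\lambda>1$, $\eta\in(0,1]$ and $C>0$, the following hold whenever $y,y'\in a\in\alpha$:
\begin{itemize}
\parskip=-2pt
\item[(i)] $F:a\to Y$ is a measure-theoretic bijection;
\item[(ii)] $d(Fy,Fy')\ge\lambda d(y,y')$;
\item[(iii)] $|\log g(y)-\log g(y')|\le Cd(Fy,Fy')^\eta$, where $g=d\rho|_Y/d\rho|_Y\circ F$;
\item[(iv)] $d(T^\ell y,T^\ell y')\le Cd(Fy,Fy')$ for $0\le\ell<\tau(a)$.
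\end{itemize}
Write $\mu$ for the absolutely continuous $T$-invariant probability measure.

For $v:\Lambda\to\R$, set $v_j=\sum_{i=0}^{j-1}v\circ T^i$. Let $W_n$ be the random element of $C[0,1]$, defined on $(\Lambda,\mu)$, that interpolates linearly between the values $W_n(j/n)=n^{-\frac12}v_j$, $0\le j\le n$. The Prokhorov distance $\pi_1(X,X')$ is the infimum of those $\eps>0$ such that $\P(X\in A)\le\P(X'\in A^\eps)+\eps$ for every closed $A\subset C[0,1]$, where $A^\eps$ denotes the $\eps$-neighbourhood of $A$. If $X$ and $X'$ are defined on the same probability space, then clearly
\begin{align} \label{eq:pi}
\P\big(\textstyle\sup_{[0,1]}|X-X'|>\eps\big)\le\eps\quad\text{implies}\quad\pi_1(X,X')\le\eps.
\end{align}

\begin{thm} \label{thm:WIP}
Suppose that $T$ is nonuniformly expanding of order $p>2$, and that $v\in C^\eta(\Lambda)$ satisfies $\int_\Lambda v\,d\mu=0$. Then $\sigma^2=\lim_{n\to\infty}n^{-1}\int_\Lambda v_n^2\,d\mu$ exists, and Brownian motion $W$ with variance $\sigma^2$ satisfies
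\begin{align} \label{eq:main}
\pi_1(W_n,W)\ll n^{-r}(\log n)^{\frac12}\quad\text{for $n\ge2$},\qquad
r=\begin{cases}\frac{p-2}{2p+2} & 2<p\le4\\[.5ex] \frac{p}{4p+4} & p\ge4\end{cases}.
\end{align}
In particular, $\pi_1(W_n,W)\ll n^{-\frac{p-2}{4p}}$ for all $n\ge1$.
\end{thm}

\begin{rmk}
The last assertion is~\cite[Theorem~2.2]{AM19}. It follows from~\eqref{eq:main} because $r>\frac{p-2}{4p}$: indeed $2p+2<4p$ and $p^2>(p-2)(p+1)$. We do not assume that $T$ is mixing or that $\sigma>0$.
\end{rmk}

\section{Martingale approximation}
\label{sec:mart}

From now on, $T$, $v$ and $p$ are as in Theorem~\ref{thm:WIP}. Let $h_a:Y\to a$, $a\in\alpha$, be the inverse branches of $F$ (defined everywhere after discarding a null set).

We use the following classical facts about uniformly expanding maps; see for example~\cite[Propositions~2.3 and~2.5, Corollary~2.4]{KKM19}. The map $F$ preserves a probability measure $\mu_Y$ whose density with respect to $\rho|_Y$ is bounded above and below. Its transfer operator satisfies $\int_Y P\phi\,d\mu_Y=\int_Y\phi\,d\mu_Y$ and has the form
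\begin{align} \label{eq:P}
P\phi=\sum_{a\in\alpha}\zeta_a\,\phi\circ h_a,\qquad \zeta_a>0,\quad \sum_{a\in\alpha}\zeta_a=1,\quad \|\zeta_a\|_\eta\ll\mu_Y(a).
\end{align}
Moreover, there is $\beta\in(0,1)$ such that
\begin{align} \label{eq:gap}
\|P^k\phi\|_\eta\ll\beta^k\|\phi\|_\eta\quad\text{for $k\ge0$ and $\phi\in C^\eta(Y)$ with $\textstyle\int_Y\phi\,d\mu_Y=0$.}
\end{align}

Set $\bar\tau=\int_Y\tau\,d\mu_Y$. On $\Delta=\{(y,\ell)\in Y\times\Z:0\le\ell<\tau(y)\}$, let $\mu_\Delta$ be the probability measure $\bar\tau^{-1}(\mu_Y\times\text{counting})$. By the usual construction, $\mu$ is the image of $\mu_\Delta$ under $\pi_\Delta(y,\ell)=T^\ell y$. Hence the induced observable $V(y)=\sum_{\ell=0}^{\tau(y)-1}v(T^\ell y)$ satisfies $\int_YV\,d\mu_Y=0$.

\subsection{Backward orbits}

Choose $(y_0,\ell_0)$ at random with law $\mu_\Delta$. Given the previous choices, let $y_k=h_ay_{k-1}$ with probability $\zeta_a(y_{k-1})$. Thus $Fy_k=y_{k-1}$ and
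\[
\E(\phi(y_k)\,|\,\cF_{k-1})=P\phi(y_{k-1}),\qquad\text{where } \cF_k=\sigma(\ell_0,y_0,\dots,y_k).
\]
By~\eqref{eq:P}, $P(\tau^p)\ll\sum_a\mu_Y(a)\tau(a)^p<\infty$, so
\begin{align} \label{eq:tau}
\E\,\tau(y_k)^p\ll1\quad\text{for all $k\ge1$.}
\end{align}
For $\phi:Y\to\R$ and $k\ge0$, we abbreviate $\Sigma_k\phi=\sum_{i=1}^k\phi(y_i)$.

Now descend the columns of $\Delta$ above $y_0,y_1,\dots$ in turn. That is, let $z_0,z_1,\dots$ be the sequence
\[
(y_0,\ell_0),\dots,(y_0,0),\ (y_1,\tau(y_1)-1),\dots,(y_1,0),\ (y_2,\tau(y_2)-1),\dots
\]
The points $x_j=\pi_\Delta z_j$ satisfy $Tx_j=x_{j-1}$. Define $S(j)=\sum_{i=1}^jv(x_i)$ for integers $j\ge0$, and extend $S$ to $[0,\infty)$ by linear interpolation.

\begin{prop} \label{prop:law}
The process $t\mapsto n^{-\frac12}\{S(n)-S(n-nt)\}$ has the same law as $W_n$.
\end{prop}

\begin{proof}
The sequence $z_j$ is a Markov chain. It moves from $(y,\ell)$ to $(y,\ell-1)$ if $\ell\ge1$, and from $(y,0)$ to $(h_ay,\tau(a)-1)$ with probability $\zeta_a(y)$. Let $\phi:\Delta\to\R$ be bounded and put $\psi(y)=\phi(y,\tau(y)-1)$. If $z_j$ has law $\mu_\Delta$, then
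\[
\bar\tau\,\E\phi(z_{j+1})=\int_Y\sum_{\ell=0}^{\tau(y)-2}\phi(y,\ell)\,d\mu_Y+\int_YP\psi\,d\mu_Y=\bar\tau\int_\Delta\phi\,d\mu_\Delta.
\]
By induction, $z_n$ has law $\mu_\Delta$, so $x_n$ has law $\mu$. Finally, $v_j(x_n)=S(n)-S(n-j)$ for $0\le j\le n$.
\end{proof}

Incomplete excursions are controlled by
\[
G_n=\max\big\{\min\{\ell_0,n\},\,\tau(y_1),\dots,\tau(y_n)\big\}.
\]

\begin{prop} \label{prop:G}
(a) $\E G_n^p\ll n$.
\\[.75ex]
(b) For every $s\in[0,n]$ there is a (random) $k\in\{0,\dots,n\}$ such that
\[
|s-\Sigma_k\tau|\le G_n\quad\text{and}\quad|S(s)-\Sigma_kV|\le2|v|_\infty G_n.
\]
\end{prop}

\begin{proof}
(a) We have $G_n^p\le n\ell_0^{p-1}+\Sigma_n(\tau^p)$ and $\E\ell_0^{p-1}\le\int_Y\tau^p\,d\mu_Y$. Now use~\eqref{eq:tau}.
\\[.75ex]
(b) The chain $z_j$ reaches $(y_k,0)$ at time $R_k=\ell_0+\Sigma_k\tau$, and $\Sigma_kV=S(R_k)-S(\ell_0)$. Also, $S$ is Lipschitz with constant $|v|_\infty$. Take $k$ least with $R_k\ge s$; then $k\le n$ since $R_n\ge n$. If $k=0$, then $s\le\min\{\ell_0,n\}\le G_n$ and both bounds hold. If $k\ge1$, then $\ell_0<n$, so both $\ell_0$ and $R_k-s$ lie in $[0,G_n]$. The bounds follow from
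\[
s-\Sigma_k\tau=\ell_0-(R_k-s),\qquad S(s)-\Sigma_kV=S(\ell_0)-\{S(R_k)-S(s)\}.
\]
\end{proof}

\subsection{Sums over returns}

For $q>1$ and martingale differences $d_i\in L^q$, the inequalities of Burkholder and Doob~\cite[Theorems~2.10 and~2.2]{HH80} give $\E\max_{k\le n}|\sum_{i\le k}d_i|^q\le C_q\,\E(\sum_{i\le n}d_i^2)^{q/2}$. By subadditivity of $x^{q/2}$ when $q\le2$, and convexity when $q\ge2$,
\begin{align} \label{eq:Burk}
\E\max_{k\le n}\Big|\sum_{i=1}^kd_i\Big|^q\le C_q\,n^{\max\{1,q/2\}}\max_{i\le n}\E|d_i|^q.
\end{align}

Say that $\phi:Y\to\R$ has {\em degree $j$} if $\|\phi\circ h_a\|_\eta\ll\tau(a)^j$ uniformly in $a\in\alpha$. Such functions form a vector space, which grows with $j$, and degrees add under multiplication. Clearly $\tau$ has degree $1$, and so does $V$ by~(iv). If $\chi\in C^\eta(Y)$, then $\chi$ and $\chi\circ F$ have degree $0$, by~(ii) and the identity $F\circ h_a={\rm Id}$.

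\begin{lemma} \label{lem:mart}
Let $\phi$ have degree $j\in\{1,2\}$ and $\int_Y\phi\,d\mu_Y=0$. Put $q=p/j$.
\begin{itemize}
\parskip=-2pt
\item[(a)] There is a function $\hat\phi$ of degree $j$ such that $\Sigma_k\hat\phi$, $k\ge0$, is a martingale, $\E|\hat\phi(y_k)|^q\ll1$ for $k\ge1$, and $|\Sigma_k\hat\phi-\Sigma_k\phi|\ll1$.
\item[(b)] $\E\max_{k\le n}|\Sigma_k\phi|^q\ll n^{\max\{1,q/2\}}$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:P}, $\|P\phi\|_\eta\ll\sum_a\mu_Y(a)\tau(a)^j<\infty$. So by~\eqref{eq:gap}, the series $\chi=\sum_{k\ge1}P^k\phi$ converges in $C^\eta(Y)$. Then $\hat\phi=\phi+\chi-\chi\circ F$ has degree $j$, and $P\hat\phi=P\phi+P\chi-\chi=0$. Hence $\E(\hat\phi(y_k)|\cF_{k-1})=0$. The moment bound follows from $|\hat\phi|^q\ll\tau^p$ and~\eqref{eq:tau}, while $\Sigma_k\hat\phi-\Sigma_k\phi=\chi(y_k)-\chi(y_0)$ is bounded. This proves~(a), and (b) follows from (a) and~\eqref{eq:Burk}.
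\end{proof}

\section{Convergence rates in the WIP}
\label{sec:WIP}

Apply Lemma~\ref{lem:mart} to $V$ and set
\[
m=\hat V,\qquad \sigma^2=\bar\tau^{-1}\int_Ym^2\,d\mu_Y,\qquad\kappa=\max\{1,p/4\}.
\]
We check at the end that this $\sigma^2$ is the limit in Theorem~\ref{thm:WIP}. The martingale version of the Skorokhod embedding reads as follows.

\begin{thm}[{\cite[Theorem~A.1]{HH80}}] \label{thm:Sk}
Let $M_1,\dots,M_n$ be a square-integrable martingale with mean zero. On some probability space there are a standard Brownian motion $B$, a filtration $\cG_k$ and random times $0=\theta_0\le\theta_1\le\dots\le\theta_n$ such that $(B(\theta_k))_{1\le k\le n}$ has the law of $(M_k)_{1\le k\le n}$. Moreover, $t_k=\theta_k-\theta_{k-1}$ and $d_k=B(\theta_k)-B(\theta_{k-1})$ are $\cG_k$-measurable, and
\[
\E(t_k-d_k^2\,|\,\cG_{k-1})=0,\qquad\E t_k^q\le C_q\,\E|d_k|^{2q}\quad\text{for $q\ge1$,}
\]
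where $C_q$ depends only on $q$. \qed
\end{thm}

Fix $n\ge2$ and take $M_k=\Sigma_km$. Enlarge the probability space of Section~\ref{sec:mart} by sampling $(B,\theta_1,\dots,\theta_n)$ from its conditional law given that $(B(\theta_k))_k$ equals $(M_k)_k$. The laws of the backward orbit and of $(B,\theta_1,\dots,\theta_n)$ are unchanged, and now $\Sigma_km=B(\theta_k)$ almost surely for $0\le k\le n$.

\begin{lemma} \label{lem:clock}
Let $D_n=\max_{k\le n}|\theta_k-\sigma^2\Sigma_k\tau|$. Then $\E D_n^{p/2}\ll n^\kappa$.
\end{lemma}

\begin{proof}
Since $d_i=m(y_i)$,
\[
\theta_k-\sigma^2\Sigma_k\tau=\sum_{i=1}^k(t_i-d_i^2)+\Sigma_k(m^2-\sigma^2\tau).
\]
The law of the first sum can be computed on the space in Theorem~\ref{thm:Sk}. There it is a martingale with $\E|t_i-d_i^2|^{p/2}\ll\E|m(y_i)|^p\ll1$, so~\eqref{eq:Burk} applies with $q=p/2$. For the second sum, $m^2-\sigma^2\tau$ has degree $2$ and mean zero, so Lemma~\ref{lem:mart}(b) applies.
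\end{proof}

\begin{pfof}{Theorem~\ref{thm:WIP}}
Set $u=n^{\frac12-r}\ge1$. Since $r=\frac{p-2\kappa}{2p+2}$, we have $n^\kappa u^{-p}=n^{-r}$. By Proposition~\ref{prop:G}(a), Lemma~\ref{lem:clock} and Markov's inequality,
\[
\P(G_n>u)+\P(D_n>u^2)\ll n^\kappa u^{-p}=n^{-r}.
\]

Next, put $L=(1+\sigma^2)u^2\ge1$ and $b=(8L\log n)^{\frac12}$. Let $E$ be the event that $\sup_{0\le t\le2L}|B(iL+t)-B(iL)|\le b$ for all integers $0\le i\le\sigma^2n$. By the reflection principle,
\[
\P(E^c)\le4(\sigma^2n+1)e^{-b^2/(4L)}\ll n^{-1}.
\]
If $t\in[0,\sigma^2n]$, $t'\ge0$ and $|t-t'|\le L$, then $t$ and $t'$ lie in a common interval $[iL,(i+2)L]$ with $i\le\sigma^2n$. Hence $|B(t)-B(t')|\le2b$ on $E$.

Suppose that $E$ occurs, $G_n\le u$ and $D_n\le u^2$. Given $s\in[0,n]$, choose $k$ as in Proposition~\ref{prop:G}(b). Then $|\theta_k-\sigma^2s|\le D_n+\sigma^2G_n\le L$, and therefore
\begin{align*}
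|S(s)-B(\sigma^2s)| & \le|S(s)-\Sigma_kV|+|\Sigma_kV-\Sigma_km|+|B(\theta_k)-B(\sigma^2s)| \\
& \ll u+1+b\ll u(\log n)^{\frac12}.
\end{align*}
Thus, outside an event of probability $\ll n^{-r}$, the two processes
\[
n^{-\frac12}\{S(n)-S(n-nt)\}\quad\text{and}\quad n^{-\frac12}\{B(\sigma^2n)-B(\sigma^2(n-nt))\},\qquad t\in[0,1],
\]
are at uniform distance $\ll n^{-r}(\log n)^{\frac12}$. The first has the law of $W_n$ by Proposition~\ref{prop:law}, and the second is a Brownian motion with variance $\sigma^2$. So~\eqref{eq:main} follows from~\eqref{eq:pi}.

It remains to identify $\sigma^2$. By~\eqref{eq:main}, $n^{-\frac12}v_n$ converges in law to $N(0,\sigma^2)$. Also, $v_n$ has the law of $S(n)$, and $|S(n)|\le2|v|_\infty G_n+\max_{k\le n}|\Sigma_kV|$. By Proposition~\ref{prop:G}(a) and Lemma~\ref{lem:mart}(b), $n^{-\frac12}v_n$ is bounded in $L^p$. Since $p>2$, the second moments converge to $\sigma^2$.
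\end{pfof}

\section{Nonuniformly hyperbolic transformations}
\label{sec:NUH}

The invertible case reduces to Theorem~\ref{thm:WIP} exactly as in~\cite[Section~6]{AM19}. Let $T$ be nonuniformly hyperbolic of order $p$ in the sense of~\cite[Definition~6.1]{AM19}. We need only the following part of that definition. There is a measure-preserving map $f$ with two factors, namely $T$ and a nonuniformly expanding map $\bar T$ of order $p$. On the domain of $f$, each H\"older observable $v$ for $T$ can be written as $v=\bar v+\psi\circ f-\psi$, where $\bar v$ is a H\"older observable for $\bar T$ and $\psi$ is bounded.

\begin{cor} \label{cor:NUH}
The conclusions of Theorem~\ref{thm:WIP} hold for mean zero H\"older observables of nonuniformly hyperbolic transformations of order $p>2$.
\end{cor}

\begin{proof}
The observable $\bar v$ has mean zero, so Theorem~\ref{thm:WIP} applies to it (after decreasing the H\"older exponent if necessary). On the domain of $f$, the Birkhoff sums of $v$ and $\bar v$ differ by at most $2|\psi|_\infty$. Hence the limiting variances agree, and by~\eqref{eq:pi} the two rescaled processes are within Prokhorov distance $2n^{-\frac12}|\psi|_\infty$.
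\end{proof}

\section{Examples}
\label{sec:ex}

For Axiom~A diffeomorphisms, dispersing billiards, H\'enon-like attractors, Viana maps and the other examples in~\cite[Section~7]{AM19} with return times in every $L^p$, we recover the rate $n^{-(\frac14-\delta)}$ for each $\delta>0$.

The map~\eqref{eq:LSV} with $\gamma\in(0,\frac12)$ has order $p$ whenever $p<1/\gamma$. So for each $\delta>0$,
\[
\pi_1(W_n,W)=\begin{cases}O\big(n^{-\frac{1}{4+4\gamma}+\delta}\big) & 0<\gamma\le\frac14\\[.5ex] O\big(n^{-\frac{1-2\gamma}{2+2\gamma}+\delta}\big) & \frac14\le\gamma<\frac12\end{cases}.
\]

\end{document}
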